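\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, hyperref, times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{remark}{section}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Obata equation with Robin boundary condition revisited]
{A short proof of rigidity for the Obata equation with Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lai and Wang studied compact manifolds on which the Obata equation has a non-constant solution with
$\frac{\partial f}{\partial \nu}+af=0$, $a>0$, and classified those whose boundary components have constant mean curvature.
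We give a short proof of their theorem. It needs no gradient flow, no theory of transnormal functions and no
regularity theorem for gluing. It also corrects one case of the classification, where a family of twisted examples has to be added.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

By a theorem of Obata~\cite{O}, the unit sphere is the only complete connected manifold of dimension $n\geq 2$ on which
$\nabla^2 f+fg=0$ has a non-constant solution. This settles the equality case of the Lichnerowicz eigenvalue estimate.
On compact manifolds with boundary the same equation singles out the hemisphere, both under the Dirichlet condition
(Reilly~\cite{R}) and under the Neumann condition (Escobar~\cite{Es}, Xia~\cite{X}).

Chen, Lai and Wang~\cite{CLW} found that many more manifolds appear for the Robin problem
\begin{equation}\label{eq.robin}
\begin{cases}
\nabla^2 f+fg=0 & \textrm{in $M$},
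\\
\frac{\partial f}{\partial \nu}+af=0 & \textrm{on $\partial M$},
\end{cases}
\end{equation}
with $\nu$ the outward unit normal. The purpose of this paper is a short proof of their main theorem, which concerns
$a=\cot\theta>0$, $\theta\in(0,\pi/2)$.

We begin with the models. In the unit sphere $\mathbb{S}^n\subset\mathbb{R}^{n+1}$ consider the open sets
\[
D^m(\theta)=
\begin{cases}
\{ y_1> \cos\theta\}, &\textrm{if $m=0$,}
\\
\{ y_{m+2}^2+\cdots +y_{n+1}^2< \sin^2 \theta\}, &\textrm{if $1\leq m\leq n-2$,}
\\
\{ y_{n+1}< \sin \theta\}, &\textrm{if $m=n-1$,}
\end{cases}
\]
and their boundaries $T^m(\theta)=\mathbb{S}^m(\cos\theta)\times\mathbb{S}^{n-1-m}(\sin\theta)$, where a factor $\mathbb{S}^0$
stands for a single point. The same symbols denote the images of these sets under rotations about the $y_{n+1}$-axis.
The function $y_{n+1}$ solves (\ref{eq.robin}) on $\mathbb{S}^n\setminus D^m(\theta)$.

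For $n\geq 3$ we need one more family. Let $B=\{x\in\mathbb{R}^{n-1}:|x|\leq\cos\theta\}$. The universal covering of
$\mathbb{S}^n\setminus D^{n-2}(\theta)$ is
\begin{equation}\label{eq.cover}
B\times\mathbb{R}\ni(x,t)\longmapsto \big(x,\sqrt{1-|x|^2}\sin t,\sqrt{1-|x|^2}\cos t\big).
\end{equation}
For an integer $k\geq 1$ and $Q\in O(n-1)$, the pulled back metric and the function $y_{n+1}=\sqrt{1-|x|^2}\cos t$ descend to
the compact manifold
\[
N_{k,Q}=(B\times\mathbb{R})\big/\big((x,t)\sim(Qx,t+2\pi k)\big).
\]
In particular $N_{k,I}$ is the $k$-fold cover of $\mathbb{S}^n\setminus D^{n-2}(\theta)$, and its boundary is a $k$-fold cover
of $T^{n-2}(\theta)$.

\begin{theorem}[$a>0$]\label{thm.positive}
Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq 2$ with non-empty boundary, and let
$f\in C^\infty(M)$ be a non-constant solution of (\ref{eq.robin}) with $a=\cot\theta>0$. Then $\sec_g\equiv 1$.

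Assume in addition that every boundary component has constant mean curvature, and put $L=\max_M|f|$. Then each component $S$
has principal curvatures $1/a$ and $-a$, of constant multiplicities $m=m(S)$ and $n-1-m$. If $m\neq n-2$, then $S$ is isometric
to $T^m(\theta)$. Furthermore:
\begin{itemize}
\item[(i)]
If $f|_{\partial M}$ is constant, then $\partial M$ is connected and $M$ is isometric to the geodesic ball
$\mathbb{S}^n\setminus D^{n-1}(\theta)$ of radius $\pi/2-\theta$.
\item[(ii)]
Otherwise $m(S)<n-1$ for all $S$, and there are three cases.
\begin{itemize}
\item[(a)]
If $n\geq 3$ and the boundary components $S_1,\dots,S_l$ all have $m_i=m(S_i)<n-2$, then
\[
(M,g,f)=\Big(\mathbb{S}^n\setminus \bigsqcup_{i=1}^l D^{m_i}(\theta),\ g_{\mathbb{S}^n},\ Ly_{n+1}\Big).
\]
\item[(b)]
If $n\geq 3$ and $m(S)=n-2$ for some $S$, then every other component $S'$ has $m(S')=0$. Attaching a cap
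$\overline{D^0(\theta)}$ to each such $S'$ gives a manifold $\widetilde M$ isometric to $N_{k,Q}$, with $f=Ly_{n+1}$ and
$S=\partial N_{k,Q}$. Here $Q\in O(n-1)$, and $k$ is the number of interior maximum points of $f$.
\item[(c)]
If $n=2$, then each boundary curve $S$ has geodesic curvature $-\cot\theta$ and length $2\pi k\sin\theta$, where $k$ counts the
maximum points of $f|_S$. So $S$ is a $k$-fold cover of $T^0(\theta)$.
\end{itemize}
\end{itemize}
\end{theorem}

This is \cite[Theorem 1]{CLW} with one necessary correction. (We refer throughout to the arXiv version of \cite{CLW}.)
In case (b) it is asserted there that $\widetilde M$ covers $\mathbb{S}^n\setminus D^{n-2}(\theta)$ and $S$ covers
$T^{n-2}(\theta)$, which amounts to $Q=I$. \emph{That assertion is false.} Every $N_{k,Q}$ satisfies the hypotheses, because it is
compact and $(N_{k,Q},y_{n+1})$ is locally the same as $(\mathbb{S}^n\setminus D^{n-2}(\theta),y_{n+1})$. If $n=3$ and $Q$ is a
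reflection, then $N_{k,Q}$ is a solid Klein bottle, which does not cover a solid torus; see Remark~\ref{rem.twist} for general $Q$.
So (b) is sharp as stated above. The hypotheses and all the other conclusions are those of \cite{CLW}.

The proof in \cite{CLW} follows the gradient flow of $f$ to embed each nodal domain in a hemisphere. It finds the principal
curvatures by solving an O.D.E. along the boundary, with end values supplied by Wang's theorem~\cite{Wa} on transnormal
functions. The nodal domains are then doubled, identified through the classification of isoparametric hypersurfaces, and put
back together with the help of a gluing theorem proved by Taylor expansion.

Our proof rests on three observations. First, evaluating $f^2|W|^2$ at its maximum, where $W$ is the deviation of the curvature
tensor from that of the sphere, gives $W=0$. Second, one identity on the boundary passes the constancy of the mean curvature on to
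all power sums of the principal curvatures, so no O.D.E. has to be solved. Third, once the universal cover of $M$ is developed into
$\mathbb{S}^n$, the Robin condition says that \emph{every outward normal geodesic is on the equator at time $\theta$}.
Together with the second variation formula, this decides which boundary components can coexist. We never cut $M$ into nodal
domains, and all gluing is done over $\mathbb{S}^n$, where it is automatically smooth.

Several ingredients are borrowed. The identities (\ref{eq.L}), (\ref{eq.boundary}) and, in other notation, (\ref{eq.riccati})
appear in \cite{CLW}, where the approach to the last one is attributed to Xia~\cite{X}. The idea of filling in the model domains
also comes from \cite{CLW}. The flat connection in Lemma~\ref{develop} is standard (cf.~\cite{Ru}). Power sums are a familiar tool
for isoparametric hypersurfaces, and Proposition~\ref{model} follows the classical treatment of two constant principal
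curvatures, which goes back to Cartan (cf.~\cite{CR}). The second variation argument is Frankel's~\cite{F}, applied on the
universal cover as in Lawson~\cite{La}. All of these are proved below, and only textbook Riemannian geometry is assumed.

Among related works, Almaraz and Barbosa~\cite{AB} had earlier characterized the spherical cap by (\ref{eq.robin}) under the mean
curvature bound $H\geq(n-1)/a$. The twisted examples violate this bound, so they do not affect the eigenvalue applications in
\cite{AB,CLW}. The case $a<0$ and the Euclidean and hyperbolic analogues, which we do not consider, are studied in
\cite{CLW,LZ,LY,LL}.

The paper is organized as follows. Section~\ref{sec.gen} shows that the metric is spherical and constructs the developing map.
Section~\ref{sec.bdy} determines the boundary components. Section~\ref{sec.pos} completes the proof of Theorem~\ref{thm.positive}.

\section{Preliminary}\label{sec.gen}

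Let $(M,g,f)$ be as in the first paragraph of Theorem~\ref{thm.positive}. Since $\nabla_X\nabla f=-fX$, the function
$|\nabla f|^2+f^2$ has zero differential. We rescale $f$ so that
\begin{equation}\label{eq.L}
|\nabla f|^2+f^2=1.
\end{equation}
At a zero of $f$ the gradient is a unit vector, and at a zero on $\partial M$ it is tangent to $\partial M$ by the Robin
condition. Hence $f\neq 0$ on a dense subset of $M$ and on a dense subset of $\partial M$.

\begin{proposition}\label{spherical}
The sectional curvature of $g$ is identically $1$.
\end{proposition}

\begin{proof}
With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, put
\[
W(X,Y)Z=R(X,Y)Z-\langle Y,Z\rangle X+\langle X,Z\rangle Y.
\]
This tensor has the symmetries of $R$ and satisfies the second Bianchi identity. From $\nabla_X\nabla f=-fX$ we get
$W(X,Y)\nabla f=0$, and hence $W(Y,\nabla f)=0$ by pair symmetry. Differentiating gives $(\nabla_XW)(Y,\nabla f)=fW(Y,X)$, so
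the Bianchi identity reads
\[
(\nabla_{\nabla f}W)(X,Y)=(\nabla_YW)(X,\nabla f)-(\nabla_XW)(Y,\nabla f)=2fW(X,Y).
\]
Therefore $\psi=f^2|W|^2$ satisfies
\[
\langle f\nabla f,\nabla\psi\rangle=(2|\nabla f|^2+4f^2)\psi\geq 2\psi.
\]
At a maximum point of $\psi$ the left side is at most $0$. In the interior this is clear. On the boundary
$\nabla\psi=\lambda\nu$ with $\lambda\geq0$, and the left side is $-\lambda af^2$. Thus $\psi\equiv0$, and $W\equiv 0$ by density.
\end{proof}

Let $\widehat M$ be the universal cover of $M$. We keep the notation $g,f,\nu$ for the lifts.

\begin{lemma}\label{develop}
There is an isometric immersion $\Phi:\widehat M\to\mathbb{S}^n$ with $f=y_{n+1}\circ\Phi$.
\end{lemma}

\begin{proof}
On $T\widehat M\oplus\mathbb{R}$ consider the metric connection
\[
\nabla'_X(Y,u)=\big(\nabla_XY+uX,\ Xu-\langle X,Y\rangle\big).
\]
Its curvature is $W\oplus 0=0$. Its parallel sections have the form $(\nabla u,u)$, and $(\nabla f,f)$ is one of unit length.
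As $\widehat M$ is simply connected, there is a parallel orthonormal frame $(\nabla u_i,u_i)$, $1\leq i\leq n+1$, with $u_{n+1}=f$.
Expanding $(0,1)$ and $(X,0)$ in this frame gives $\sum u_i^2=1$ and $\sum (Xu_i)^2=|X|^2$. Take $\Phi=(u_1,\dots,u_{n+1})$.
\end{proof}

We shall use the standard covering criterion in the following form.

\begin{fact}\label{covering}
Let $F:N\to N'$ be an isometric immersion between connected manifolds of equal dimension, taking interior to interior and
boundary to boundary. If $N$ is metrically complete, then $F$ is a covering map.
\end{fact}

A boundary causes no difficulty here. The map $F$ is a local diffeomorphism, smooth paths lift by completeness, and lifting
the radii of a coordinate ball or half-ball shows that it is evenly covered.

\section{The Boundary Components}\label{sec.bdy}

From now on each boundary component has constant mean curvature. We write $\bar\nabla$ for the connection and gradient of the
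boundary, and $AX=\nabla_X\nu$ for its shape operator.

\begin{proposition}\label{principal}
On each component $S$ of $\partial M$, every eigenvalue of $A$ is $1/a$ or $-a$, and $E=\ker(A-a^{-1}I)$ is a parallel subbundle
of $TS$.
\end{proposition}

\begin{proof}
Along $S$ we have $\nabla f=\bar\nabla f-af\nu$. For $X\in TS$, the normal and tangential parts of $\nabla_X\nabla f=-fX$ give
\begin{equation}\label{eq.boundary}
A\bar\nabla f=-a\bar\nabla f,\qquad \bar\nabla_X\bar\nabla f=f(aA-I)X.
\end{equation}
Put $P=(I-aA)/(1+a^2)$ and $\xi=\bar\nabla f/(1+a^2)$. The eigenvalues $1/a$ and $-a$ of $A$ correspond to the eigenvalues $0$ and
$1$ of $P$, so we must show that $P$ is a parallel projection. By the Codazzi equation and Proposition~\ref{spherical},
$\langle(\bar\nabla_XP)Y,Z\rangle$ is symmetric in $X,Y,Z$.

Now (\ref{eq.boundary}) reads $P\xi=\xi$ and $\bar\nabla_X\xi=-fPX$. Differentiating the first equation and using the second
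gives $(\bar\nabla_XP)\xi=f(P^2-P)X$, that is,
\begin{equation}\label{eq.riccati}
\bar\nabla_\xi P=f(P^2-P).
\end{equation}
Consequently
\[
\xi(\tr P^j)=jf\,(\tr P^{j+1}-\tr P^j),\qquad j\geq1.
\]
Since $f\neq0$ on a dense subset of $S$, if $\tr P^j$ is constant then $\tr P^{j+1}$ is the same constant. By assumption $\tr P$
is constant. So all these traces are equal, and
\[
|P^2-P|^2=\tr P^4-2\tr P^3+\tr P^2=0.
\]

Differentiating $P^2=P$ shows that $\langle(\bar\nabla_XP)Y,Z\rangle=0$ whenever $Y$ and $Z$ lie in the same eigenspace. Among
any three eigenvectors, two lie in the same eigenspace. By symmetry, $\bar\nabla P=0$.
\end{proof}

We call $m(S)=\operatorname{rank}E$ the \emph{index} of $S$, and also of every component of $\partial\widehat M$ over $S$.
Tangent vectors of $\widehat M$ will be regarded as vectors in $\mathbb{R}^{n+1}$ by means of $d\Phi$, and $\mathbb{R}^n$ denotes
the hyperplane $\{y_{n+1}=0\}$. Along $\partial\widehat M$ define the orthonormal pair
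\[
c=\cos\theta\,\Phi+\sin\theta\,\nu,\qquad e=\sin\theta\,\Phi-\cos\theta\,\nu.
\]
The Robin condition says exactly that $c\in\mathbb{R}^n$. The inward unit normal geodesic $\gamma$ from a boundary point satisfies
\begin{equation}\label{eq.normal}
\Phi(\gamma(t))=\cos(\theta+t)\,c+\sin(\theta+t)\,e.
\end{equation}

\begin{proposition}\label{model}
Let $\Sigma$ be a component of $\partial\widehat M$ of index $m$.
\begin{itemize}
\item[(1)] The space $V=\mathbb{R}c\oplus E$ is the same at all points of $\Sigma$. Moreover $V\subset\mathbb{R}^n$ and $e\perp V$.
\item[(2)] After possibly changing the sign of $f$ when $m=n-1$, the map $\Phi|_\Sigma$ is a covering of a model $T^m(\theta)$.
The point (\ref{eq.normal}) lies outside $\overline{D^m(\theta)}$ for $0<t\leq\pi/2-\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
For $X\in T\Sigma$ and a section $Y$ of $E$, the derivatives in $\mathbb{R}^{n+1}$ are
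\begin{align*}
dc(X)&=\cos\theta\,X+\sin\theta\,AX=\frac{(I-P)X}{\cos\theta},\\
dY(X)&=\bar\nabla_XY-\langle X,Y\rangle\Phi-\langle X,AY\rangle\nu=\bar\nabla_XY-\frac{\langle X,Y\rangle}{\cos\theta}\,c.
\end{align*}
Both lie in $V$ by Proposition~\ref{principal}, so $V$ is constant. Since $c$ takes values in $\mathbb{R}^n$ and $E$ is the image
of $dc$, we have $V\subset\mathbb{R}^n$. Clearly $e$ is orthogonal to $c$ and $E$. This proves (1).

Rotate about the $y_{n+1}$-axis so that $V$ is spanned by the first $m+1$ coordinate vectors. If $m=0$, then $c$ is constant and
we arrange $c=(1,0,\dots,0)$. If $m=n-1$, then $e$ is constant and we choose the sign of $f$ so that $e=(0,\dots,0,1)$. Now
$\Phi=\cos\theta\,c+\sin\theta\,e$ maps $\Sigma$ into $T^m(\theta)$. As $\Sigma$ covers a closed manifold, it is complete, and
Fact~\ref{covering} applies. The last assertion is read off from (\ref{eq.normal}).
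\end{proof}

\section{The Proof of Theorem \ref{thm.positive}}\label{sec.pos}

Two propositions pass from the boundary to the whole manifold. The first treats small indices.

\begin{proposition}\label{small}
If every boundary component has index less than $n-2$, then $\widehat M=M$, and $\Phi$ is an isometry onto
$\mathbb{S}^n\setminus\bigsqcup_{i=1}^l D^{m_i}(\theta)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a component of $\partial\widehat M$, of index $m$. Topologically $\overline{D^m(\theta)}$ is the product of
$\mathbb{S}^m$ (a point if $m=0$) with a closed ball of dimension $n-m\geq3$. So the inclusion of $T^m(\theta)$ induces an isomorphism
of fundamental groups, and the covering $\Sigma\to T^m(\theta)$ extends to a covering $D_\Sigma\to\overline{D^m(\theta)}$ with
$\partial D_\Sigma=\Sigma$. Attach all the $D_\Sigma$ to $\widehat M$, call the result $N$, and extend $\Phi$ to $N$ by these coverings.

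Choose $\delta\in(0,\pi/2-\theta)$ so that $\partial M$ has a normal collar of width $\delta$. By (\ref{eq.normal}), the union of
$D_\Sigma$ and the $\delta$-collar of $\Sigma$ is a covering space of $D^m(\theta+\delta)$. Thus $\Phi:N\to\mathbb{S}^n$ is a
local homeomorphism, and we pull back the smooth structure and the metric. Geodesics from any point of $N$ are defined up to length
$\delta/2$: use these coverings at points within $\delta/2$ of some $D_\Sigma$, and the completeness of $\widehat M$ elsewhere.
So $N$ is complete, and $\Phi:N\to\mathbb{S}^n$ is an isometry by Fact~\ref{covering}.

Hence $\widehat M$ is the complement of disjoint model domains, none of which contains the north pole. This pole is the only point
of $\widehat M$ where $f=1$. Every deck transformation preserves $f$, so it fixes the pole and is trivial.
\end{proof}

\begin{proposition}\label{large}
Let $\Sigma$ be a component of $\partial\widehat M$ of index $m$. Suppose either that $m=n-1$, or that $m=n-2$ and no boundary
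component has index $0$. Then $\partial\widehat M=\Sigma$, and $\Phi$ is a covering of $\mathbb{S}^n\setminus D^m(\theta)$.
\end{proposition}

\begin{proof}
In both cases $m\geq1$, so $\tan\theta$ is a principal curvature of $\Sigma$. Thus $\pi/2-\theta$ is a focal distance along
every inward normal geodesic, and beyond this time such a geodesic cannot minimize the distance from $\Sigma$.

Suppose $\partial\widehat M\neq\Sigma$. The stabilizer of $\Sigma$ in the deck group acts cocompactly on $\Sigma$, so there is a
shortest unit speed path $\gamma:[0,\ell]\to\widehat M$ from $\Sigma$ to the closed set $\partial\widehat M\setminus\Sigma$. It meets the
boundary only at its ends. Hence it is a geodesic, normal to the boundary at both ends, and $\ell\leq\pi/2-\theta$.

Let $c,e,E$ refer to $\gamma(0)$, and let $c',E'$ refer to $\gamma(\ell)$. Since $\gamma'(\ell)=\nu$, equation (\ref{eq.normal}) gives
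\[
c'=\cos(2\theta+\ell)\,c+\sin(2\theta+\ell)\,e.
\]
Here $c,c'\in\mathbb{R}^n$ and $0<2\theta+\ell<\pi$, so $e\in\mathbb{R}^n$. If $m=n-1$, this contradicts
$e\perp V=\mathbb{R}^n$. If $m=n-2$, it yields the orthogonal splitting
\[
\mathbb{R}^n=\mathbb{R}c\oplus\mathbb{R}e\oplus E.
\]
In this case $E'\neq0$ by assumption. Take a unit vector $w\in E'\subset\mathbb{R}^n$. It is orthogonal to the position and the
velocity of $\Phi\circ\gamma$ at time $\ell$, hence to $c$ and $e$. So $w\in E$. The constant vector $w$ is therefore a parallel
normal field along $\gamma$, tangent to the boundary with $Aw=\tan\theta\,w$ at both ends. For a variation with field $w$ whose
endpoints stay on the boundary, the second variation of length is
\[
-\int_0^\ell \sec_g(\gamma',w)\,dt-\langle Aw,w\rangle_{\gamma(0)}-\langle Aw,w\rangle_{\gamma(\ell)}=-\ell-2\tan\theta<0.
\]
This contradicts the choice of $\gamma$. Hence $\partial\widehat M=\Sigma$.

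Every interior point is now reached from $\Sigma$ by a minimizing normal geodesic, of length at most $\pi/2-\theta$. By
Proposition~\ref{model}(2), $\Phi$ maps the interior of $\widehat M$ into the interior of $\mathbb{S}^n\setminus D^m(\theta)$, and
$\Sigma$ into its boundary. We conclude by Fact~\ref{covering}.
\end{proof}

\textbf{Proof of Theorem \ref{thm.positive}}
The statements on the sectional and principal curvatures are Propositions~\ref{spherical} and~\ref{principal}.

(i) By Proposition~\ref{model}(2), $f$ is constant on a component $S$ if and only if $m(S)=n-1$. If there is such a component, then
by Proposition~\ref{large} $\widehat M$ covers the ball $\mathbb{S}^n\setminus D^{n-1}(\theta)$, and so is isometric to it. Deck
transformations fix the center, so $M=\widehat M$. This proves (i), and shows that all indices are less than $n-1$ when
$f|_{\partial M}$ is not constant.

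(ii)(a) This is Proposition~\ref{small}.

(ii)(b) Let $S'$ be a component of index $0$, and let $\Sigma'$ be a component of $\partial\widehat M$ over it. Since $n\geq3$, the
sphere $T^0(\theta)$ is simply connected, and $\Phi:\Sigma'\to T^0(\theta)$ is an isometry. A deck transformation preserving
$\Sigma'$ fixes the unique maximum point of $f|_{\Sigma'}$, so $\Sigma'\to S'$ is an isometry too. By (\ref{eq.normal}), a collar of
$S'$ is then isometric to an outer collar of $D^0(\theta)$ in $\mathbb{S}^n$, with $f=y_{n+1}$. So we may attach
$\overline{D^0(\theta)}$ along $S'$, and $g$ and $f$ extend smoothly.

Doing this for all such $S'$ gives a manifold $\widetilde M$ which satisfies the hypotheses of the theorem and has no boundary
component of index $0$. By Proposition~\ref{large}, $\partial\widetilde M=S$, and the universal cover of $\widetilde M$ is the space
$B\times\mathbb{R}$ of (\ref{eq.cover}), with $f=\sqrt{1-|x|^2}\cos t$.

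It remains to find the deck group. A deck transformation preserves the axis $\{x=0\}$, which is the set of points farthest from the
boundary. Being determined by its value and differential at $(0,0)$, it has the form $(x,t)\mapsto(Qx,\pm t+b)$ with $Q\in O(n-1)$.
If it is not the identity, it has no fixed point on the axis, so the sign is $+$ and $b\neq0$. Since it preserves $f$, we have
$b\in2\pi\mathbb{Z}$. Thus $b$ embeds the deck group in $2\pi\mathbb{Z}$. The group is non-trivial because $\widetilde M$ is
compact, so it is generated by some $(x,t)\mapsto(Qx,t+2\pi k)$ with $k\geq 1$. Hence $\widetilde M=N_{k,Q}$. The maximum points of $f$
are the $k$ points $(0,2\pi j)$, $0\leq j<k$. They lie in the interior of $M$, since $|f|\leq\sin\theta$ on the caps.

(ii)(c) Here every component $S$ has index $0$, so its geodesic curvature is $-a$. By Proposition~\ref{model}(2),
$f=\sin\theta\cos(s/\sin\theta)$ along $S$ for a suitable arc length parameter $s\in\mathbb{R}$. The length of $S$ is a period of
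this function. So it equals $2\pi k\sin\theta$, where $k$ is the number of maximum points of $f|_S$.

In each case the components of index $m\neq n-2$ have been identified with $T^m(\theta)$. Undoing the normalization (\ref{eq.L})
restores the factor $L$ in (a) and (b). \hfill $\Box$

\begin{remark}\label{rem.twist}
Parallel transport around the closed geodesic $\{x=0\}$ of $N_{k,Q}$ acts on the normal space by $Q^{\pm1}$, while parallel
transport around a great circle of $\mathbb{S}^n$ is trivial. So for $Q\neq I$ there is no isometric immersion of $N_{k,Q}$ into
$\mathbb{S}^n$, let alone an isometric covering of $\mathbb{S}^n\setminus D^{n-2}(\theta)$. In \cite{CLW} the manifold is assembled
from a cyclic chain of $2k$ nodal domains, and $Q$ is the freedom in closing up the chain.
\end{remark}

\end{document}
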